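\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\tR}{\widetilde R}
\newcommand{\tnabla}{\widetilde\nabla}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Riemannian F-manifolds, flat F-manifolds, and the Koszul formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short self-contained proof of the theorem of Arsie, Buryak, Lorenzoni and Rossi that a Riemannian F-manifold with Killing unit vector field carries a canonical flat F-manifold structure. No semisimplicity or regularity is assumed. The proof rests on one identity, obtained by adding two instances of the Koszul formula, from which both the compatibility of the connection with the product and its curvature can be read off. The converse theorem and the homogeneous version follow in a few lines.
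\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An integrable diagonal system of hydrodynamic type comes with two kinds of connections. Those of the first kind are the Levi-Civita connections of the diagonal metrics in Tsarev's theory \cite{Tsa91}. The second kind is adapted to a product on the tangent bundle, and belongs to the theory of F-manifolds \cite{HM99} with compatible connection \cite{LPR11}, whose flat case was studied by Manin \cite{Man05}. On a Dubrovin-Frobenius manifold a single connection plays both roles.

In general one has to pass from one kind to the other. Let $(M,\circ,e)$ be an F-manifold, let $g$ be an invariant metric with Levi-Civita connection $\tnabla$, and let $\theta=g(e,\cdot)$. Arsie, Buryak, Lorenzoni and Rossi proved that, if $e$ is Killing and the curvature of $g$ satisfies the cyclic condition \eqref{eq:cyclic} below, then
\[
\nabla_XY=\tnabla_XY-\tfrac12(\iota_{X\circ Y}d\theta)^\sharp
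\]
makes $M$ a flat F-manifold. They treated semisimple products in \cite{ABLR20} and arbitrary products in \cite[Theorem~1.8]{ABLR21}. Arsie and Lorenzoni have since generalized the correspondence to compatible connections that need not be flat \cite[Section~5]{AL26}.

The proof in \cite{ABLR21}, which is the one we compare with here, has two parts. Compatibility with the product is verified by a long computation with Christoffel symbols, in which the Hertling-Manin identity is applied twice. Flatness is then obtained from three lemmas, a comparison of curvature tensors, and a further computation of the derivatives of the Christoffel symbols along $e$. The first part could be replaced by an appeal to an identity from the proof of \cite[Theorem~2.15]{Her02}, recorded in \cite[Section~3]{DS11}. However, that identity is equivalent to the compatibility statement (Remark~\ref{rem:Hertling}), so this only moves the work elsewhere.

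We derive both parts from the following formula for the cubic form $c_{ijk}=g(\partial_i\circ\partial_j,\partial_k)$, valid in any chart:
\[
2g\big(\tnabla_{\partial_i}(\partial_j\circ\partial_k)+\partial_i\circ\nabla_{\partial_j}\partial_k,\ \partial_l\big)
=\partial_ic_{jkl}+\partial_jc_{ikl}+\partial_kc_{ijl}-\partial_lc_{ijk}.
\]
To prove it, one expands the left-hand side by the Koszul formula and the definition of $d\theta$. Five Lie brackets appear, and they are exactly the five terms of the Hertling-Manin identity. The right-hand side is symmetric in $i,j,k$. This symmetry gives compatibility in one line. It also makes the extra terms in the curvature of $\nabla$ cancel, so that this curvature \emph{equals} the left-hand side of the cyclic condition with one argument set to $e$.

Several ingredients come from earlier work. Pairing the Hertling-Manin identity with $\theta$, comparing the curvatures of $\nabla$ and $\tnabla$, and inserting $e$ in the cyclic condition all occur in \cite{ABLR21}; the first of these goes back to Hertling \cite{Her02}. Lemma~\ref{lem:affine} is classical \cite{Kos55}, and we include its proof. Our contribution is the displayed formula, which we have not found in the literature, and the resulting proof.

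The main theorem and its converse are proved in Section~\ref{sec:flat}. Section~\ref{sec:hom} deals with Euler vector fields.

\section{Riemannian and flat F-manifolds}\label{sec:flat}

We write $\cT_M$ for the sheaf of vector fields of a manifold $M$. Metrics are non-degenerate and of any signature. The Levi-Civita connection of a metric $g$ is denoted by $\tnabla$ and its curvature by $\tR$. Our conventions are
\[
\tR(X,Y)=[\tnabla_X,\tnabla_Y]-\tnabla_{[X,Y]},\qquad
d\theta(X,Y)=X(\theta(Y))-Y(\theta(X))-\theta([X,Y]).
\]
We will use the Koszul formula
\begin{align}
2g(\tnabla_UV,T)={}&U(g(V,T))+V(g(U,T))-T(g(U,V))\label{eq:Koszul}\\
&+g([U,V],T)-g([U,T],V)-g([V,T],U).\notag
\end{align}

\begin{definition}
Let $\circ$ be a commutative associative product on the tangent bundle of $M$, with unit vector field $e$. The triple $(M,\circ,e)$ is an \emph{F-manifold} if the Hertling-Manin identity holds:
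\begin{equation}\label{eq:HM}
\cL_{Y\circ Z}(\circ)=Y\circ\cL_Z(\circ)+Z\circ\cL_Y(\circ),\qquad Y,Z\in\cT_M.
\end{equation}
A metric $g$ is \emph{invariant} if $g(X\circ Y,Z)=g(X,Y\circ Z)$. Its \emph{counit} is $\theta:=g(e,\cdot)$.
\end{definition}

For an invariant metric we have $g(X,Y)=\theta(X\circ Y)$, and the cubic form
\[
A(X,Y,Z):=g(X\circ Y,Z)=\theta(X\circ Y\circ Z)
\]
is totally symmetric.

\begin{definition}
A \emph{Riemannian F-manifold} $(M,\circ,g,e)$ is an F-manifold with an invariant metric whose curvature satisfies, for all $X,Y,Z,W\in\cT_M$,
\begin{equation}\label{eq:cyclic}
\tR(X,Y)(Z\circ W)+\tR(Z,X)(Y\circ W)+\tR(Y,Z)(X\circ W)=0.
\end{equation}
It has \emph{Killing unit vector field} if $\cL_eg=0$.
\end{definition}

\begin{definition}
A torsionless connection $\nabla$ is \emph{compatible} with $\circ$ if the tensor $(\nabla_X\circ)(Y,Z)$ is symmetric in $X,Y,Z$. A \emph{flat F-manifold} $(M,\circ,\nabla,e)$ is an F-manifold with a flat torsionless compatible connection such that $\nabla e=0$.
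\end{definition}

In the last definition \eqref{eq:HM} is often omitted, since compatibility implies it \cite[Theorem~2.14]{Her02}.

\subsection{From the metric to the flat connection}

\begin{theorem}[{\cite[Theorem~1.8]{ABLR21}}]\label{thm:main}
Suppose that $(M,\circ,g,e)$ is a Riemannian F-manifold with Killing unit vector field.
\begin{itemize}
\item[1.] Exactly one torsionless connection $\nabla$ satisfies
\begin{equation}\label{eq:nablag}
(\nabla_Xg)(Y,Z)=\tfrac12d\theta(X\circ Y,Z)+\tfrac12d\theta(X\circ Z,Y),\qquad X,Y,Z\in\cT_M,
\end{equation}
namely
\begin{equation}\label{eq:nabla}
\nabla_XY=\tnabla_XY-N(X\circ Y),
\end{equation}
where $N(X):=\frac12(\iota_Xd\theta)^\sharp$, that is, $2g(N(X),Y)=d\theta(X,Y)$.
\item[2.] With this connection, $(M,\circ,\nabla,e)$ is a flat F-manifold.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Part 1.} The connection \eqref{eq:nabla} is torsionless because $\circ$ is commutative. Since $\tnabla g=0$, we have $(\nabla_Xg)(Y,Z)=g(N(X\circ Y),Z)+g(Y,N(X\circ Z))$, which is \eqref{eq:nablag}. If $\nabla'$ is another torsionless solution, then $g(\nabla'_XY-\nabla_XY,Z)$ is symmetric in $X,Y$ and skewsymmetric in $Y,Z$, hence zero.

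\smallskip
\emph{Part 2.} The symmetric and skewsymmetric parts of $g(\tnabla_Xe,Y)$ are given by
\begin{equation}\label{eq:split}
2g(\tnabla_Xe,Y)=(\cL_eg)(X,Y)+d\theta(X,Y).
\end{equation}
As $e$ is Killing, $N(X)=\tnabla_Xe$. By \eqref{eq:nabla} this says that $\nabla e=0$.

Compatibility and flatness are tensorial conditions, so it is enough to check them on the coordinate vector fields of a chart. For such fields put
\[
\Phi(X,Y,Z):=\tnabla_X(Y\circ Z)+X\circ\nabla_YZ.
\]

\begin{lemma}\label{lem:key}
On any F-manifold with an invariant metric, coordinate vector fields $X,Y,Z,W$ of a chart satisfy
\begin{equation}\label{eq:key}
2g(\Phi(X,Y,Z),W)=X(A(Y,Z,W))+Y(A(X,Z,W))+Z(A(X,Y,W))-W(A(X,Y,Z)).
\end{equation}
In particular, $\Phi(X,Y,Z)$ is symmetric in $X,Y,Z$.
\end{lemma}

\begin{proof}
Set $P:=Y\circ Z$ and $Q:=X\circ W$. By invariance of $g$ and \eqref{eq:nabla}, the left-hand side of \eqref{eq:key} is $2g(\tnabla_XP,W)+2g(\tnabla_YZ,Q)-d\theta(P,Q)$. Since $X,Y,Z,W$ commute, \eqref{eq:Koszul} and the definition of $d\theta$ give
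\begin{align*}
2g(\tnabla_XP,W)&=X(A(Y,Z,W))-W(A(X,Y,Z))+P(\theta(Q))-\theta\big([P,X]\circ W+X\circ[P,W]\big),\\
2g(\tnabla_YZ,Q)&=Y(A(X,Z,W))+Z(A(X,Y,W))-Q(\theta(P))-\theta\big(Y\circ[Z,Q]+Z\circ[Y,Q]\big),\\
-d\theta(P,Q)&=Q(\theta(P))-P(\theta(Q))+\theta([P,Q]).
\end{align*}
Add the three lines. The terms $P(\theta(Q))$ and $Q(\theta(P))$ cancel. The terms with brackets cancel too, because \eqref{eq:HM} evaluated on the pair $(X,W)$ reads
\[
[P,Q]-[P,X]\circ W-X\circ[P,W]=Y\circ[Z,Q]+Z\circ[Y,Q].
\]
What remains is the right-hand side of \eqref{eq:key}.
\end{proof}

We can now prove compatibility. For coordinate vector fields, the definitions of $\nabla$ and $\Phi$ give
\begin{equation}\label{eq:compat}
(\nabla_X\circ)(Y,Z)=\Phi(X,Y,Z)-N(X\circ Y\circ Z)-\big(X\circ\nabla_YZ+Y\circ\nabla_XZ+Z\circ\nabla_XY\big).
\end{equation}
Each of the three terms on the right is symmetric in $X,Y,Z$, the last one because $\nabla$ is torsionless.

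We turn to the curvature $R$ of $\nabla$. Applying \eqref{eq:nabla} twice, we get
\begin{align*}
\nabla_X\nabla_YZ&=\tnabla_X\big(\tnabla_YZ-N(Y\circ Z)\big)-N(X\circ\nabla_YZ)\\
&=\tnabla_X\tnabla_YZ-(\tnabla_XN)(Y\circ Z)-N(\Phi(X,Y,Z)).
\end{align*}
The last term is symmetric in $X,Y$, and therefore
\begin{equation}\label{eq:curv}
R(X,Y)Z=\tR(X,Y)Z-(\tnabla_XN)(Y\circ Z)+(\tnabla_YN)(X\circ Z).
\end{equation}
Both sides are tensors, so this holds for all $X,Y,Z\in\cT_M$. The derivative of $N$ is given by a classical formula.

\begin{lemma}\label{lem:affine}
Let $D$ be a torsionless connection with curvature $R^D$, let $V$ be a vector field whose local flow preserves $D$, and put $S(Y):=D_YV$. Then $D_XS=R^D(X,V)$.
\end{lemma}

\begin{proof}
As operators on vector fields, $D_V=\cL_V+S$ because $D$ is torsionless, and $[\cL_V,D_X]=D_{[V,X]}$ because the flow preserves $D$. Hence $R^D(V,X)=[S,D_X]=-D_XS$.
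\end{proof}

The flow of $e$ preserves $g$, hence $\tnabla$, and $N=\tnabla e$. Thus $\tnabla_XN=\tR(X,e)$, and \eqref{eq:curv} becomes
\begin{equation}\label{eq:final}
R(X,Y)W=\tR(X,Y)W+\tR(e,X)(Y\circ W)+\tR(Y,e)(X\circ W).
\end{equation}
The right-hand side is the left-hand side of \eqref{eq:cyclic} with $Z=e$. So $R=0$.
\end{proof}

Part 1 and formulas \eqref{eq:compat} and \eqref{eq:curv} used neither the Killing condition nor \eqref{eq:cyclic}. They hold on every F-manifold with an invariant metric.

\begin{remark}\label{rem:Hertling}
Substituting \eqref{eq:nabla} in $(\nabla_X\circ)(Y,Z)=(\nabla_Y\circ)(X,Z)$ and pairing with $W$, one sees that compatibility is equivalent to
\[
2(\tnabla_XA)(Y,Z,W)-2(\tnabla_YA)(X,Z,W)=d\theta(Y\circ Z,X\circ W)-d\theta(X\circ Z,Y\circ W).
\]
This is the identity of Hertling mentioned in the Introduction. So Lemma~\ref{lem:key} gives a proof of it as well.
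\end{remark}

\subsection{From the flat connection to the metric}

The same formulas give the converse \cite[Theorem~1.13]{ABLR21}. They also show that, when $e$ is Killing, one argument in \eqref{eq:cyclic} may be fixed.

\begin{theorem}\label{thm:converse}
Let $(M,\circ,e)$ be an F-manifold with an invariant metric $g$, and let $\nabla$ be the torsionless connection satisfying \eqref{eq:nablag}. The following are equivalent:
\begin{enumerate}
\item $(M,\circ,g,e)$ is a Riemannian F-manifold with Killing unit vector field;
\item $\cL_eg=0$, and \eqref{eq:cyclic} holds for $Z=e$;
\item $(M,\circ,\nabla,e)$ is a flat F-manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and the proof of Theorem~\ref{thm:main} used only (2) to obtain (3). Assume (3). From $\nabla e=0$ we get $\tnabla e=N$, so $\cL_eg=0$ by \eqref{eq:split}. By \eqref{eq:curv},
\begin{equation}\label{eq:difference}
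(R-\tR)(X,Y)(Z\circ W)=(\tnabla_YN)(Z\circ X\circ W)-(\tnabla_XN)(Y\circ Z\circ W).
\end{equation}
The sum of the right-hand side over cyclic permutations of $X,Y,Z$ is zero. Since $R=0$, this gives \eqref{eq:cyclic}.
\end{proof}

\begin{remark}
The method also applies when $e$ is not Killing. Identity \eqref{eq:HM} with $Y=Z=e$ gives $\cL_e(\circ)=0$. Hence $(\cL_eg)(X,Y)=g(V\circ X,Y)$ with $V:=(\cL_e\theta)^\sharp$, and \eqref{eq:split} becomes $\tnabla_Xe=N(X)+\frac12V\circ X$. If we replace $N$ by $\tnabla e$ in \eqref{eq:nabla}, then $\Phi$ changes by $-\frac12V\circ X\circ Y\circ Z$ and remains symmetric. Formulas \eqref{eq:compat}, \eqref{eq:curv} and \eqref{eq:difference} remain valid after this replacement. Thus, on any Riemannian F-manifold, the torsionless connection
\[
(X,Y)\longmapsto\tnabla_XY-\tnabla_{X\circ Y}e
\]
is compatible with the product, has parallel unit, and has curvature satisfying the cyclic condition. For results in this direction see \cite[Section~5]{AL26}. Connections differing by a term $V\circ X\circ Y$ were studied in \cite{DS14}.
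\end{remark}

\subsection{An example: the semisimple case}

In canonical coordinates $u^1,\dots,u^n$ we have $\partial_i\circ\partial_j=\delta_{ij}\partial_i$ and $g=\sum_ig_i(du^i)^2$. Take $X=W=\partial_i$, $Y=\partial_j$ and $Z=\partial_k$ in \eqref{eq:key}, with $j\ne k$. For the Christoffel symbols of $\nabla$ we obtain, with no summation,
\[
2g_i\Gamma^i_{jk}=\delta_{ik}\,\partial_jg_i+\delta_{ij}\,\partial_kg_i.
\]
So $\Gamma^i_{jk}=0$ for distinct $i,j,k$, and $\Gamma^i_{ij}=\partial_jg_i/(2g_i)$ for $i\ne j$, which is Tsarev's relation between a system and its metric. When $e$ is Killing, the remaining symbols are determined by $\nabla e=0$.

\section{Homogeneous Riemannian and flat F-manifolds}\label{sec:hom}

\begin{definition}
Let $E$ be a vector field on an F-manifold such that $\cL_E(\circ)=\circ$. A Riemannian F-manifold is \emph{homogeneous} with Euler vector field $E$ if $\cL_Eg=\kappa g$ for a constant $\kappa$. A flat F-manifold is \emph{homogeneous} with Euler vector field $E$ if $\nabla\nabla E=0$.
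\end{definition}

\begin{theorem}[{\cite[Theorem~2.5]{ABLR21}}]
If the Riemannian F-manifold in Theorem~\ref{thm:main} is homogeneous, then so is the associated flat F-manifold, with the same Euler vector field.
\end{theorem}

\begin{proof}
The local flow of $E$ at time $t$ pulls $(g,\circ,e)$ back to $(a\,g,\,b\,\circ,\,b^{-1}e)$, where $a=\exp(\kappa t)$ and $b=\exp(t)$. These constant rescalings change neither $\tnabla$ nor $\nabla_XY=\tnabla_XY-\tnabla_{X\circ Y}e$. Hence the flow preserves $\nabla$, and Lemma~\ref{lem:affine} gives $\nabla_X(\nabla E)=R(X,E)=0$.
\end{proof}

\end{document}
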